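\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Test elements and finite quotients]{Finite quotients do not detect test elements or retracts of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a free group of rank at least five, or a surface group that maps onto such a group. We construct a test element of $G$ that is not a test element of the profinite completion of $G$. It lies in a subgroup $H$ which is not a retract, although every homomorphism from $H$ to a finite group extends to $G$. We deduce that the values of a word in finite groups determine its values in all groups only when the word is equivalent to a power of one variable. We also give an exact criterion for an element of a free group to be a test element of the pro-$p$ or the profinite completion. Finally, we show that recognizing test elements of free groups is as hard as deciding that a system of equations in a free group has no solution. In particular, it is coNP-hard.
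\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group $G$ is a \emph{retract} if the identity map of $H$ extends to a homomorphism $G\to H$. Equivalently, for every group $Q$, each homomorphism $H\to Q$ extends to a homomorphism $G\to Q$.

In what follows, $\cC$ is a class of finite groups that contains a non-trivial group and is closed under subgroups, quotients and extensions. The main examples are the finite $p$-groups and all finite groups. We call $H$ a \emph{$\cC$-retract} of $G$ if the above extension property holds for all $Q\in\cC$. The pro-$\cC$, pro-$p$ and profinite completions of $G$ are written $\widehat G_{\cC}$, $\widehat G_p$ and $\widehat G$.

Following Shpilrain \cite{Shpilrain}, one calls $w\in G$ a \emph{test element} if the only endomorphisms of $G$ fixing $w$ are automorphisms. Turner \cite{Turner} showed that the test elements of a free group of finite rank are the elements lying in no proper retract. The same holds in torsion-free hyperbolic groups \cite{Groves} and in finitely generated profinite groups \cite{ST1}.

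Snopce and Tanushevski \cite{ST1} observed that an element of a free group or a hyperbolic surface group is a test element as soon as it is one in some pro-$p$ completion. In \cite{ST2} they used this principle to prove that the test elements of these groups form a net, and so have positive asymptotic density. In the free group of rank two every test element arises in this way, while in every higher rank some do not (see \cite[Section~2]{STZ}). It remains to ask whether the principle becomes exact once all finite quotients are allowed.

\begin{question}\label{question}
Let $G$ be a free group of finite rank or a hyperbolic surface group. Is every test element of $G$ a test element of $\widehat G$? Is a finitely generated subgroup a retract of $G$ whenever its closure is a retract of $\widehat G$?
\end{question}

For free factors of free groups the corresponding question has a positive answer, by a theorem of Puder and Parzanchevski \cite{PP}; see also \cite{GJ} and \cite{JSZ}. A positive answer to the first part of Question~\ref{question} for free groups is stated in \cite[Proposition~3.4]{Singh}. We show that both parts have a negative answer.

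\begin{thmx}\label{main}
Let $G$ be a free group of finite rank $n\geq5$, an orientable surface group of genus $n\geq5$, or a non-orientable surface group of genus $n\geq10$. Then $G$ has a free subgroup $H=\langle h_1,h_2\rangle$ of rank two such that:
\begin{enumerate}[(i)]
\item every homomorphism from $H$ to a finite group extends to $G$;
\item $[h_1,h_2]$ is a test element of $G$, so that no proper retract of $G$ contains $H$.
\end{enumerate}
For every $\cC$, the closure of $H$ is a proper retract of $\widehat G_{\cC}$, and $[h_1,h_2]$ is not a test element of $\widehat G_{\cC}$.
\end{thmx}

In the free group with basis $\{x,y,z,s,t\}$ one can take
\begin{equation}\label{example}
h_1=x^5(s^2t^2)^2,\qquad h_2=z^5y^{-1}t^2y.
\end{equation}
In particular, \cite[Proposition~3.4]{Singh} is false in rank at least five. Its proof passes from a proper retract of the completion to a proper retract of the free group, and this cannot be done in general.

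We obtain (i) from Sylow's theorem. This idea is due to Coulbois and Khelif \cite{CK}, who used it to write down an equation that is solvable in every finite quotient of a free group but not in the group itself. Their equation defines an overgroup which is not free. In Theorem~\ref{main} the overgroup is itself a free or surface group, and all of its proper retracts are excluded.

Theorem~\ref{main} leads to a complete answer to a question about word maps. For a word $u$ and a group $G$, let $u(G)$ be the set of values of $u$ in $G$. Two words $u$ and $v$, in any numbers of variables, are \emph{equivalent} if $u(G)=v(G)$ for every group $G$; this means that each can be obtained from the other by a substitution. They are \emph{finitely equivalent} if $u(Q)=v(Q)$ for every finite group $Q$. Singh \cite{Singh} asked whether finitely equivalent words must be equivalent, and treated the case of powers. That turns out to be the only case in which the answer is yes. Let $F_\infty$ be the free group of countably infinite rank.

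\begin{thmx}\label{words}
Let $u$ be a word.
\begin{enumerate}[(i)]
\item If $u$ is equivalent to $X^e$ for some $e\geq0$, then every word finitely equivalent to $u$ is equivalent to $u$.
\item Otherwise there are finitely equivalent words $u=u_0,u_1,u_2,\ldots$ such that
\[u_0(F_\infty)\supsetneq u_1(F_\infty)\supsetneq u_2(F_\infty)\supsetneq\cdots.\]
\end{enumerate}
\end{thmx}

For instance, take $h_1,h_2$ as in \eqref{example}. In every finite group the values of the word $[h_1,h_2]$ are exactly the commutators. Yet the commutator of two basis elements of a free group is not one of its values.

Next we determine which test elements a completion does detect. The point is that the minimal retracts of a completion that contain a given discrete element come from the discrete group.

\begin{thmx}\label{criterion}
Let $F$ be a free group of finite rank $n$, and let $w\in F$. One can compute a finite set $\cA(w)$ of finitely generated subgroups of $F$ containing $w$ such that the following hold for every $\cC$ and every prime $p$.
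\begin{enumerate}[(i)]
\item A retract of $\widehat F_{\cC}$ that is minimal among those containing $w$ is the closure of a member of $\cA(w)$.
\item The element $w$ is a test element of $\widehat F_{\cC}$ if and only if no $H\in\cA(w)$ of rank less than $n$ is a $\cC$-retract of $F$.
\item The element $w$ is a test element of $\widehat F_p$ if and only if there is no $H\in\cA(w)$ of rank less than $n$ for which $H_1(H,\Fp)\to H_1(F,\Fp)$ is injective.
\end{enumerate}
\end{thmx}

Write $\cT$, $\widehat\cT$ and $\cT_p$ for the sets of elements of $G$ that are test elements of $G$, $\widehat G$ and $\widehat G_p$, respectively.

\begin{corx}\label{comparison}
Let $G$ be a free group of finite rank $n\geq2$ or an orientable surface group of genus $n\geq2$.
\begin{enumerate}[(i)]
\item We have $\cT_p\subseteq\widehat\cT\subseteq\cT$ for every prime $p$.
\item If $G$ is free and $w\in G$, then $\{p\mid w\in\cT_p\}$ is either finite or the set of all primes, and it can be computed from $w$.
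\item If $G$ is free, then the proportion of $\cT\setminus\bigcup_p\cT_p$ in the ball of radius $k$ with respect to a basis tends to zero exponentially in $k$.
\end{enumerate}
\end{corx}

The nets constructed in \cite{ST2} consist of pro-$p$ test elements. By (i), therefore, $\widehat\cT$ is already a net in these groups.

Our last result explains why no criterion as simple as Theorem~\ref{criterion}~(iii) should be expected for the discrete group. In this statement the basis of the free group is part of the input.

\begin{thmx}\label{complexity}
From a finite system of equations over a free group one can construct, in polynomial time, a free group $F$ of finite rank and an element $w\in F$ such that $w$ is a test element of $F$ if and only if the system has no solution.

Recognizing test elements of free groups is coNP-hard and belongs to PSPACE. It belongs to coNP if and only if solvability of systems of equations in free groups belongs to NP.
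\end{thmx}

By Corollary~\ref{comparison}~(i) and the rank two result quoted above, $\widehat\cT=\cT$ in the free group of rank two. By Theorem~\ref{main}, $\widehat\cT\neq\cT$ from rank five on. We have not been able to settle ranks three and four, or the surface groups of small genus.

\section{Preliminaries}

We write $[u,v]=u^{-1}v^{-1}uv$. Homomorphisms of profinite groups are continuous, and a bar denotes closure. A retraction onto a subgroup of $G$ will often be viewed as an idempotent endomorphism of $G$. A free group $F$ embeds in $\widehat F_{\cC}$, since $\cC$ contains all finite $p$-groups for some $p$. Because $\cC$ is closed under extensions, an open subgroup $U$ of $\widehat F_{\cC}$ is the pro-$\cC$ completion of $U\cap F$ (see \cite[Sections~3.1 and~3.2]{RZ}).

The following known results will be needed.

\begin{thm}[\cite{Turner}, \cite{Groves}, {\cite[Theorem~3.5]{ST1}}]\label{retract theorem}
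Let $G$ be a torsion-free hyperbolic group or a finitely generated profinite group. An element of $G$ is a test element if and only if it lies in no proper retract of $G$.
\end{thm}

\begin{thm}[Lyndon and Sch\"utzenberger \cite{LS}, Sch\"utzenberger \cite{Sch}]\label{equations}
The following hold in a free group.
\begin{enumerate}[(a)]
\item If $u^iv^j=w^k$ and $|i|,|j|,|k|\geq2$, then $u$, $v$ and $w$ commute with one another.
\item A non-trivial commutator is not a proper power.
\end{enumerate}
\end{thm}

\begin{thm}[Bergman {\cite[Corollary~12]{Bergman}}]\label{sections}
Let $L\to P$ be an epimorphism of finitely generated free groups, and let $\sigma_1,\sigma_2:P\to L$ be homomorphic sections of it. Then $\{g\in P\mid\sigma_1(g)=\sigma_2(g)\}$ is a free factor of $P$.
\end{thm}

Let $F$ be free on a finite basis, and let $w\in F$. The Stallings graph of $\langle w\rangle$ has at most $|w|$ edges. We define $\cA(w)$ to be the set of subgroups of $F$ whose Stallings graphs are quotients of this graph. It is a finite, computable set of subgroups containing $w$.

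\begin{thm}[Takahasi \cite{Takahasi}; see \cite{MVW}]\label{fringe}
Every subgroup of $F$ containing $w$ has a free factor that belongs to $\cA(w)$.
\end{thm}

\begin{thm}[Kapovich \cite{Kapovich}]\label{generic}
Let $F$ be free of finite rank $n\geq2$. Outside a set whose proportion in the ball of radius $k$ decays exponentially in $k$, every $w\in F$ is primitive in each subgroup of rank less than $n$ that contains it.
\end{thm}

We also record the relation between $\cC$-retracts and retracts of the completion.

\begin{lem}\label{completion}
Let $H\leq G$ be finitely generated groups. Then $H$ is a $\cC$-retract of $G$ if and only if the natural map $\iota:\widehat H_{\cC}\to\widehat G_{\cC}$ has a left inverse. In that case the closure of the image of $H$ is a retract of $\widehat G_{\cC}$.
\end{lem}

\begin{proof}
Suppose that $H$ is a $\cC$-retract. For each open normal subgroup $N$ of $\widehat H_{\cC}$, the extensions to $G$ of the natural map $H\to\widehat H_{\cC}/N$ form a non-empty finite set. A point in the inverse limit of these sets gives a homomorphism $\rho:\widehat G_{\cC}\to\widehat H_{\cC}$ with $\rho\iota=\mathrm{id}$. Then $\iota\rho$ is a retraction onto the image of $\iota$.

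Conversely, a homomorphism from $H$ to a group in $\cC$ factors through $\widehat H_{\cC}$. Composing with a left inverse of $\iota$ extends it to $G$.
\end{proof}

\section{Proofs of the theorems}

A group is \emph{$4$-free} if all of its subgroups generated by at most four elements are free. In such a group roots are unique, and two commuting elements generate a cyclic subgroup. For free groups, parts (c) and (d) of the next lemma also follow from the results of \cite{STZ} on subgroups of rank two.

\begin{lem}\label{descent}
Let $G$ be a $4$-free group, let $r:G\to R$ be a retraction, and let $u,v\in G$.
\begin{enumerate}[(a)]
\item If $u^m\in R$ for some $m\neq0$, then $u\in R$.
\item If $u^iv^j\in R$ with $i,j\geq2$, then either $u,v\in R$, or $r(u)$ and $r(v)$ commute.
\item If $1\neq[u,v]\in R$, then $u,v\in R$.
\item If $1\neq u^2v^2\in R$, then $u,v\in R$.
\end{enumerate}
\end{lem}

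\begin{proof}
In (a) we have $r(u)^m=u^m$, so $r(u)=u$.

Let $f(X,Y)$ be either $[X,Y]$ or $X^iY^j$ with $i,j\geq2$. Then $f$ lies in no proper free factor of the free group on $X$ and $Y$. For the commutator this is seen in the abelianization. In the other case, the group $\langle X,Y\mid X^iY^j\rangle$ is non-abelian and has non-trivial center, so it is not a free product of two cyclic groups.

Suppose that $f(u,v)\in R$ and that $r(u)$ and $r(v)$ do not commute. Then $P=\langle r(u),r(v)\rangle$ is free on these two elements. The group $L=\langle u,v,r(u),r(v)\rangle$ is free, and $r$ maps it onto $P$. This epimorphism has two sections: the inclusion, and the map given by $r(u)\mapsto u$, $r(v)\mapsto v$. They agree on $f(r(u),r(v))$, because this element equals $r(f(u,v))=f(u,v)$. By Theorem~\ref{sections} they agree on all of $P$. Hence $u=r(u)$ and $v=r(v)$.

This proves (b). It also proves (c), since there $[r(u),r(v)]=[u,v]\neq1$.

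For (d) we may assume, by (b), that $r(u)$ and $r(v)$ commute. Then $u^2v^2=r(uv)^2$. Theorem~\ref{equations}~(a), applied in the free group $\langle u,v,r(uv)\rangle$, shows that $u$ and $v$ are powers of one element $g$. As $u^2v^2$ is a non-trivial power of $g$, part (a) gives $g\in R$.
\end{proof}

\begin{pro}\label{construction}
Let $G$ be a finitely generated $4$-free group that maps onto a free group of rank five. Then there are $h_1,h_2\in G$ such that:
\begin{enumerate}[(a)]
\item for every finite group $Q$ and all $\alpha,\beta\in Q$, some homomorphism $G\to Q$ sends $h_1$ to $\alpha$ and $h_2$ to $\beta$;
\item $[h_1,h_2]$ lies in no proper retract of $G$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\pi$ be an epimorphism from $G$ onto a free group of rank five, and choose $x,y,z,s,t\in G$ whose images form a basis. Since $G$ is finitely generated, it is generated by these five elements together with some $e_1,\ldots,e_m\in\ker\pi$, where $m\geq0$. Put $s_0=s$ and $s_i=s_{i-1}^2e_i^2$ for $1\leq i\leq m$. Then $\pi(s_i)=\pi(s)^{2^i}$, so $s_i\neq1$. Define
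\[c=s_m^2t^2,\qquad d=y^{-1}ty,\qquad h_1=x^5c^2,\qquad h_2=z^5d^2.\]

\smallskip

(a) The element $\alpha$ is the product of an element of order prime to $5$ and an element of $5$-power order. The first factor is a fifth power, and the second is the square of a $5$-element. Thus we can write $\alpha=\xi^5\gamma^2$, and likewise $\beta=\zeta^5\delta^2$, where $\gamma$ and $\delta$ are $5$-elements.

Let $P$ be a Sylow $5$-subgroup of $Q$ containing $\gamma$. By Sylow's theorem there is $\eta\in Q$ such that $\tau=\eta\delta\eta^{-1}$ lies in $P$. Since $|P|$ is odd, there is $\sigma\in P$ with $\sigma^{2^{m+1}}=\gamma\tau^{-2}$. Consider the homomorphism $G\to Q$ that factors through $\pi$ and satisfies
\[x\mapsto\xi,\qquad y\mapsto\eta,\qquad z\mapsto\zeta,\qquad s\mapsto\sigma,\qquad t\mapsto\tau.\]
It sends $c$ to $\gamma$ and $d$ to $\delta$. Hence it sends $h_1$ to $\alpha$ and $h_2$ to $\beta$.

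\smallskip

(b) Applying (a) to a non-abelian group and to cyclic groups of prime order, we obtain three facts: $[h_1,h_2]\neq1$; neither $h_1$ nor $h_2$ is a proper power; and $h_1,h_2$ are linearly independent in $H_1(G,\mathbb{F}_5)$.

Let $r:G\to R$ be a retraction with $[h_1,h_2]\in R$. By Lemma~\ref{descent}~(c), $h_1,h_2\in R$. We must show that $R=G$.

Suppose that $r(x)$ and $r(c)$ commute. They generate a cyclic group containing $r(h_1)=h_1$, and this group is $\langle h_1\rangle$ because $h_1$ is not a proper power. So $r(x)=h_1^i$ and $r(c)=h_1^j$, where $5i+2j=1$. This forces $j\equiv3\pmod5$, and in particular $|j|\geq2$. Now
\[r(s_m)^2\,r(t)^2=h_1^{\,j}\]
holds in the free group $\langle r(s_m),r(t),h_1\rangle$. By Theorem~\ref{equations}~(a), $r(t)$ commutes with $h_1$, so $r(t)\in\langle h_1\rangle$. But then
\[h_2=r(h_2)=r(z)^5\,r(y)^{-1}r(t)^2\,r(y)\]
is a multiple of $h_1$ in $H_1(G,\mathbb{F}_5)$, a contradiction.

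Lemma~\ref{descent}~(b) now gives $x,c\in R$. Since $c\neq1$, Lemma~\ref{descent}~(d) gives $s_m,t\in R$. Applying it again to $s_m,s_{m-1},\ldots,s_1$ in turn, we find that $e_m,\ldots,e_1$ and $s$ lie in $R$.

Suppose next that $r(z)$ and $r(d)$ commute. As above, $r(d)=h_2^j$ with $|j|\geq2$. However, $r(d)$ is conjugate to $r(t)=t$, and $t$ is not a proper power because $\pi(t)$ belongs to a basis. This contradiction and Lemma~\ref{descent}~(b) show that $z,d\in R$. Finally, $1\neq[t,y]=t^{-1}d\in R$, so $y\in R$ by Lemma~\ref{descent}~(c). Thus $R$ contains a generating set of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An orientable surface group of genus $n$ maps onto a free group of rank $n$. A non-orientable surface group of genus $n$ maps onto a free group of rank $\lfloor n/2\rfloor$. In the surface groups under consideration, a subgroup of finite index needs at least ten generators, and a subgroup of infinite index is free. So in every case $G$ is a $4$-free hyperbolic group to which Proposition~\ref{construction} applies.

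The resulting elements $h_1$ and $h_2$ do not commute, so they freely generate $H$. Part (i) is Proposition~\ref{construction}~(a). Part (ii) follows from Proposition~\ref{construction}~(b) and Theorem~\ref{retract theorem}.

By Lemma~\ref{completion}, the closure of $H$ is a retract of $\widehat G_{\cC}$. It is generated by two elements, whereas $\widehat G_{\cC}$ maps onto $(\Z/p\Z)^5$ for some prime $p$. Hence this retract is proper, and $[h_1,h_2]$ is not a test element of $\widehat G_{\cC}$.
\end{proof}

The next lemma is used for both Theorem~\ref{words} and Theorem~\ref{criterion}.

\begin{lem}\label{discrete}
Let $F$ be a free group of finite rank, let $w\in F$, and let $K$ be a closed subgroup of $\widehat F_{\cC}$ containing $w$. Then there is $H\in\cA(w)$ such that $H\leq K$, the natural map $\widehat H_{\cC}\to\overline H$ is an isomorphism, and $\overline H$ is a retract of $K$.
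\end{lem}

\begin{proof}
Choose open subgroups $U_1\geq U_2\geq\cdots$ of $\widehat F_{\cC}$ with intersection $K$. By Theorem~\ref{fringe}, each $U_i\cap F$ has a free factor in the finite set $\cA(w)$. Some $H$ occurs for infinitely many $i$, and therefore $H\leq K$.

Fix one such $i$. Since $U_i$ is the pro-$\cC$ completion of $U_i\cap F$, a retraction $U_i\cap F\to H$ induces a left inverse of the natural map $\widehat H_{\cC}\to U_i$. So this map is injective, and its image $\overline H$ is a retract of $U_i$. Restrict the retraction to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{words}]
(i) Let $v\in F$ be finitely equivalent to $X^e$. If $e=0$, then $v=1$ by residual finiteness. Let $e\geq1$. Comparing values in finite cyclic groups shows that the greatest common divisor of the exponent sums of $v$ is $e$. Hence $X^e$ is obtained from $v$ by a substitution.

It remains to see that $v$ is an $e$-th power in $F$. This is a known result of Lubotzky (see \cite{Thompson}), and it also follows from Lemma~\ref{discrete}. Indeed, $v$ is an $e$-th power in every finite quotient of $F$, so $v=g^e$ for some $g\in\widehat F$ by compactness. Apply the lemma to $K=\overline{\langle g\rangle}$. The resulting subgroup $H$ is infinite cyclic, and retracting $g$ shows that $v$ is an $e$-th power in $\widehat H\cong\widehat\Z$. Hence it is an $e$-th power in $H$.

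\smallskip

(ii) Choose a retract of least rank that contains $u$, and rewrite $u$ in a basis of this retract. The new word is equivalent to $u$. By Theorem~\ref{retract theorem} we may therefore assume that $u$ is a test element of the free group $F_d$ on $X_1,\ldots,X_d$. Since $u$ is not equivalent to a power of one variable, $d\geq2$. Let $F_5$ be free on new variables $x,y,z,s,t$, take $h_1,h_2$ as in \eqref{example}, and put
\[u_1=u(h_1,h_2,X_3,\ldots,X_d).\]
Then $u_1(G)\subseteq u(G)$ for every group $G$. The words \eqref{example} are those of Proposition~\ref{construction} with $m=0$, so equality holds when $G$ is finite.

Regard $F_d$ as a free factor of $F_\infty$, and suppose that $u\in u_1(F_\infty)$. Projecting to $F_d$, we get a homomorphism $\phi$ into $F_d$ with $\phi(u_1)=u$. The endomorphism of $F_d$ given by
\[X_1\mapsto\phi(h_1),\qquad X_2\mapsto\phi(h_2),\qquad X_i\mapsto\phi(X_i)\quad(i\geq3)\]
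fixes $u$, so it is an automorphism. Thus $\phi(h_1)$ and $\phi(h_2)$ are part of a basis of $F_d$, and there is a homomorphism $\psi:F_d\to\langle h_1,h_2\rangle$ with $\psi\phi(h_i)=h_i$ for $i=1,2$. Then $\psi\phi$ retracts $F_5$ onto $\langle h_1,h_2\rangle$, contrary to Proposition~\ref{construction}~(b). Hence $u_1(F_\infty)\subsetneq u(F_\infty)$.

By (i), $u_1$ is not equivalent to a power of one variable either, so the construction can be repeated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $K$ be a retract of $\widehat F_{\cC}$ containing $w$, and let $H$ be given by Lemma~\ref{discrete}. Then $\overline H$ is a retract of $K$, and hence of $\widehat F_{\cC}$. If $K$ is minimal, then $K=\overline H$. This proves (i).

Suppose that $w$ is not a test element of $\widehat F_{\cC}$. By Theorem~\ref{retract theorem} we can take $K$ to be proper. By Lemma~\ref{completion}, $H$ is a $\cC$-retract of $F$. The retraction $\widehat F_{\cC}\to\overline H\cong\widehat H_{\cC}$ is surjective and not injective. Finitely generated profinite groups are Hopfian, so $H$ has rank less than $n$. Conversely, if $H\in\cA(w)$ is a $\cC$-retract of rank less than $n$, then $\overline H$ is a proper retract of $\widehat F_{\cC}$ containing $w$. This proves (ii).

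For (iii), let $\cC$ be the class of finite $p$-groups. If $H$ is a $\cC$-retract, then every homomorphism $H\to\Fp$ extends to $F$, so $H_1(H,\Fp)\to H_1(F,\Fp)$ is injective. If this map is injective, then a basis of $H$ is part of a basis of the free pro-$p$ group $\widehat F_p$, so $H$ is a $\cC$-retract. Now apply (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{comparison}]
(i) A retraction of $G$ onto a proper subgroup extends to a non-injective endomorphism of $\widehat G$. So $\widehat\cT\subseteq\cT$ by Theorem~\ref{retract theorem}. If $G$ is free, the inclusion $\cT_p\subseteq\widehat\cT$ is immediate from Theorem~\ref{criterion}~(ii).

Let $G$ be an orientable surface group. We use the standard fact that an open subgroup $U$ of $\widehat G$ has the same cohomology with coefficients in $\Fp$ as the corresponding finite cover of the surface. In particular,
\begin{equation}\label{dimension}
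\dim\operatorname{Hom}(U,\Fp)=2+(2n-2)[\widehat G:U],
\end{equation}
and the restriction $H^2(\widehat G,\Fp)\to H^2(U,\Fp)$ is zero when $p$ divides $[\widehat G:U]$.

Let $w\in\cT_p$, and let $r$ be a retraction of $\widehat G$ onto a subgroup $R$ containing $w$. The induced endomorphism of $\widehat G_p$ fixes $w$, so it is an automorphism. Hence $r^*$ is bijective on $H^1(\widehat G,\Fp)$. Taking cup products, we see that $r^*$ is non-zero on $H^2(\widehat G,\Fp)$. But $r^*$ factors through the restriction to any open subgroup containing $R$, so all such subgroups have index prime to $p$. Since $\widehat G=N\rtimes R$ with $N=\ker r$, the order of $N$ is prime to $p$.

For every open normal subgroup $V$ of $\widehat G$ it follows that
\[\operatorname{Hom}(NV,\Fp)\cong\operatorname{Hom}(V/(V\cap N),\Fp)\cong\operatorname{Hom}(V,\Fp).\]
By \eqref{dimension}, $NV=V$. Hence $N=1$ and $R=\widehat G$. Theorem~\ref{retract theorem} gives $w\in\widehat\cT$.

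\smallskip

(ii) For each $H\in\cA(w)$ of rank less than $n$, compute the integer matrix of the map $H_1(H,\Z)\to H_1(G,\Z)$. If this map is not injective, then neither is any of its reductions modulo a prime. If it is injective, then so is its reduction modulo $p$, except for the finitely many primes that divide all of its maximal minors. The claim now follows from Theorem~\ref{criterion}~(iii).

\smallskip

(iii) Let $w\in\cT$ have the property in Theorem~\ref{generic}. Since $\langle w\rangle$ is not a retract of $G$, some prime $p$ divides all exponent sums of $w$. If $H\in\cA(w)$ has rank less than $n$, then $w$ is primitive in $H$. So $w$ represents a non-zero element of the kernel of $H_1(H,\Fp)\to H_1(G,\Fp)$. By Theorem~\ref{criterion}~(iii), $w\in\cT_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexity}]
Let the system be $k_1=\cdots=k_m=1$, where the $k_i$ are words in a set $Y$ of unknowns and a basis $C$ of the coefficient group $F(C)$. We may assume that $Y\neq\emptyset$, that $m\geq1$, and that no $k_i$ is freely trivial. Let $F$ be the free group on $C\cup Y\cup\{a,b\}$, where $a$ and $b$ are new letters.

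We first merge the equations, using a variant of a classical device of Mal'cev. For $u,v\in F$ put
\[u*v=[u,a]^2[v,a]^4.\]
We claim that
\begin{equation}\label{merge}
u*v\in\langle a\rangle\quad\Longrightarrow\quad u,v\in\langle a\rangle.
\end{equation}
Indeed, $u*v\in[F,F]$, so the hypothesis gives $u*v=1$, that is, $[u,a]=[v,a]^{-2}$. By Theorem~\ref{equations}~(b) both commutators are trivial, which proves \eqref{merge}.

Consider the list consisting of $k_1,\ldots,k_m$ and the commutators $[k_1,ya]$ for $y\in Y$. These commutators are non-trivial, since $k_1$ does not involve $a$. Thus no entry of the list lies in $\langle a\rangle$. Place the entries at the leaves of a balanced binary tree, combine them with the operation $*$, and let $k\in[F,F]$ be the element at the root. By \eqref{merge}, no node of the tree carries an element of $\langle a\rangle$.

Put
\[h=(bk)^3b^{-2},\qquad H=\langle C\cup\{a,h\}\rangle.\]
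The element $h$ equals $b$ in the abelianization of $F$. So $C\cup\{a,h\}$ is a basis of $H$, and $H\neq F$. Let $w$ be an iterated commutator, formed along a balanced binary tree, in which each element of this basis occurs once. All the intermediate commutators are non-trivial. Each level of either tree multiplies the maximal word length by at most an absolute constant, and both trees have logarithmic depth. Hence $w$ can be written down in polynomial time.

Suppose that the system has a solution $\sigma:Y\to F(C)$. Define $r:F\to H$ by fixing $C\cup\{a\}$ and setting $r(y)=\sigma(y)$ for $y\in Y$ and $r(b)=h$. Then $r$ kills every entry of the list, so $r(k)=1$ and $r(h)=h^3h^{-2}=h$. Thus $H$ is a proper retract containing $w$, and $w$ is not a test element.

Conversely, suppose that $w$ is not a test element. By Theorem~\ref{retract theorem} there is a retraction $r$ of $F$ onto a proper subgroup $R$ containing $w$. Repeated use of Lemma~\ref{descent}~(c) gives $H\leq R$.

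We claim that $k\notin R$. If a node $u*v$ of the first tree lies in $R$, then parts (d), (a) and (c) of Lemma~\ref{descent} show that $u,v\in R$. So $k\in R$ would give $[k_1,ya]\in R$, and hence $y\in R$, for all $y\in Y$. Then $R$ would contain $C\cup Y\cup\{a,h\}$ and would map onto the abelianization of $F$. This is impossible, since a proper retract of $F$ has smaller rank than $F$.

Since $k\notin R$, the elements $bk$ and $b^{-1}$ do not both lie in $R$. By Lemma~\ref{descent}~(b), applied to $h$, the elements $r(b)$ and $r(k)$ commute. They generate a cyclic group containing $r(h)=h$, and this group meets $[F,F]$ trivially. Hence $r(k)=1$. As $r$ fixes $a$, it respects the operation $*$, and \eqref{merge} gives $r(k_i)\in\langle a\rangle$ for all $i$. Compose $r$ with the projection $F\to F(C)$ that kills $Y\cup\{a,b\}$. The composite fixes $C$ and kills every $k_i$, so it is a solution of the system. This proves the first assertion.

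For a reduction in the other direction, let $w$ be an element of a free group of rank $n$. By Theorems~\ref{retract theorem} and~\ref{fringe}, $w$ fails to be a test element exactly when some $H\in\cA(w)$ of rank less than $n$ is a retract. In nondeterministic polynomial time one can guess the Stallings graph of such an $H$ and read off a basis $g_1,\ldots,g_d$. The subgroup $H$ is a retract if and only if the system
\[g_i(Y_1,\ldots,Y_n)=X_i\qquad(1\leq i\leq d)\]
has a solution in the free group on $X_1,\ldots,X_d$.

The two reductions show that non-test elements can be recognized in NP if and only if solvable systems can. Solvability of equations in free groups is NP-hard \cite{KLMT} and belongs to PSPACE \cite{Gutierrez}, which gives the remaining assertions.
\end{proof}

\end{document}
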